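\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27truemm]{geometry}
{\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}[dfn]{Remark}}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{que}[dfn]{Question}
\newcommand{\Db}{{\rm D^b}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\RHom}{{\bf R}{\rm Hom}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\ex}{{\rm ex}}

\begin{document}

\title{Tilting objects on toric stacks and the minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the existence of a tilting bundle ascends along every divisorial contraction and every Mori fibration of toric Deligne--Mumford stacks whose centre has a tilting bundle. The dimension and the weights are arbitrary.

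Flips can be included, at the price of replacing bundles by complexes, as long as the fibre dimensions accumulated along any chain of points do not exceed the dimension of the stack. This is a partial answer to the question whether every smooth projective toric variety has a tilting object. The general question is not settled here.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $X$ be a smooth proper variety or Deligne--Mumford stack. An object $T\in\Db(X)$ is \emph{tilting} if it generates $\Db(X)$ as a thick subcategory and $\Hom^i(T,T)=0$ for $i\neq0$. It identifies $\Db(X)$ with the derived category of the finite-dimensional algebra ${\rm End}(T)$.

King \cite{king} conjectured that every smooth complete toric variety has a tilting object which is a sum of line bundles. This fails for a surface \cite{hp1}, and even for some Fano varieties \cite{efimov}. It holds if $\Db(X)$ is enlarged to the Cox category \cite{cox}. For $\Db(X)$ itself, the following question remains.

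\begin{que}\label{question}
Does every smooth projective toric variety, or toric Deligne--Mumford stack, have a tilting object? Does it have a tilting bundle?
\end{que}

Positive answers are known for iterated projective bundles \cite{cm}, for smooth surfaces \cite{hp2}, for Fano stacks of dimension or Picard number at most two \cite{bh}, and for Fano varieties of dimension at most four \cite{uehara}, \cite{pn}. Tilting bundles are also an input for constructing non-commutative crepant resolutions; see for example \cite{hn}.

Kawamata \cite{kawamata} constructed a full exceptional collection on every projective toric stack by running the minimal model program. Stacks and weighted contractions occur in this program even when one starts from a smooth variety. His collections are not strong in general, and the exceptional objects contributed by a single step can have extensions in many degrees. We show how to turn them into a tilting object for a large class of programs.

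\subsection{Main results}
We work over $\mathbb{C}$. A \emph{toric stack} is a smooth proper toric Deligne--Mumford stack with projective coarse space. A \emph{minimal model program} (MMP) for a toric stack $X$ is a sequence of wall crossings
$$X=X_0\longrightarrow Y_1\longleftarrow X_1\longrightarrow\cdots\longleftarrow X_s\longrightarrow Y_{s+1}\longleftarrow X_{s+1}=\emptyset$$
along which the canonical class does not increase. The last step is a Mori fibration, and the other steps are birational. Each step has a \emph{centre}, which is again a toric stack. It is the base of the exceptional locus, or the base of the fibration in the last step. Precise definitions are in section 3.

Define functions $\delta_i$ on the closed points of $X_i$ by $\delta_s=0$ and
\begin{equation}\label{depth}
\delta_{i-1}(x)=\dim F_x+\max_{x'\in F_x}\delta_i(x')\qquad(1\le i\le s),
\end{equation}
where $F_x\subset X_i$ is the fibre over the image of $x$ in $Y_i$. We call $\max\delta_0$ the \emph{depth} of the MMP. Divisorial contractions have $\dim F_x=0$ and so add nothing. The contributions of several flips add up only along a chain of points which meets all their exceptional loci.

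\begin{thm}[Theorem \ref{main}]\label{1.2}
Let $X$ be a toric stack of dimension $n$. Suppose that $X$ has an MMP of depth $d\le n$ whose centres have tilting bundles. Then $X$ has a tilting object of Tor-amplitude contained in $[-d,0]$. In particular, if $d=0$, then $X$ has a tilting bundle.
\end{thm}

There is no positivity assumption on $-K_X$. There is also no bound on the Picard number, on the weights, or on the total number of flips. The case of a single step without a flip reads as follows.

\begin{cor}\label{cor1.3}
Let $(X^+,X^-)$ be a step of an MMP of divisorial or fibre type. Suppose that its centre has a tilting bundle, and that $X^-$ has one if it is nonempty. Then $X^+$ has a tilting bundle.
\end{cor}

The hypothesis on the centres disappears in low dimension.

\begin{cor}\label{cor1.4}
\begin{itemize}
\item[$(1)$] Every toric stack of dimension at most two has a tilting bundle. Thus Theorem \ref{1.2} imposes no condition on centres of dimension at most two.
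\item[$(2)$] A three-dimensional toric stack has a tilting object if it has an MMP of depth at most three. It has a tilting bundle if it has an MMP all of whose steps are of divisorial or fibre type.
\end{itemize}
\end{cor}

These results fall short of a full answer to Question \ref{question}. We do not know how to remove the bound on the depth, even for threefolds.

\subsection{Sketch of the proof of Theorem \ref{1.2}}
We go through the MMP backwards. Each wall crossing is treated in three steps.

\textbf{1st step:} The categories $\Db(X^-)$ and $\Db(X^+)$ are windows of different lengths on one Artin stack \cite{segal}, \cite{hl}, \cite{bfk}. We enlarge the smaller window by one weight at a time. Each enlargement adds a copy of the derived category of the centre, generated by a Koszul complex $\Delta$.

\textbf{2nd step:} Let $\nabla$ be the mutation of $\Delta$ through the preceding window. We prove that $\nabla$ has no cohomology in positive degrees. This is the main point, and it holds for arbitrary weights. We also bound the amplitude of the object carried over from $X^-$.

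\textbf{3rd step:} We glue a silting object as in \cite{ai}, \cite{lvy}. This is a derived form of the universal extensions used by Hille and Perling \cite{hp2}. The result has one filtration by shifts of the objects $\Delta$, and another by shifts of the objects $\nabla$. Comparing the two rules out negative self-extensions and controls the Tor-amplitude.

\subsection{Plan of the paper}
Section 2 gives a criterion for a glued silting object to be tilting. Section 3 recalls toric wall crossings and windows. Section 4 contains the estimates of amplitudes, and section 5 the proofs of the results above.

\subsection{Notation and convention}
We write $\Db(X)$ for the bounded derived category of coherent sheaves, and $\Hom^i(A,B)$ for $\Hom(A,B[i])$. Functors applied to complexes are derived. In particular $F|_x$ is the derived fibre at $x$. By Nakayama's lemma, $F$ lies in degrees $\le t$ near $x$ if and only if $F|_x$ lies in degrees $\le t$.

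In a semi-orthogonal decomposition $\langle\cA,\cB\rangle$ we have $\Hom(\cB,\cA)=0$. For a class of objects $\mathcal{S}$, we denote by $\ex(\mathcal{S})$ its closure under extensions and direct summands.

\section{Gluing of silting objects}

An object $T$ of a triangulated category is \textbf{silting} if it generates the category as a thick subcategory and $\Hom^i(T,T)=0$ for $i>0$. In that case every object $P$ fits into a triangle
\begin{equation}\label{trunc}
Q\rightarrow P\rightarrow N\rightarrow Q[1],\qquad Q\in\ex(T[i]\mid i<0),\quad N\in\ex(T[i]\mid i\ge0);
\end{equation}
see \cite[Proposition 2.23]{ai}. The construction in the next proof is the standard gluing of silting objects \cite{ai}, \cite{lvy}. We repeat it in order to keep track of two filtrations.

\begin{prop}\label{glue}
Let $\cA_0\subset\cA_1\subset\cdots\subset\cA_r$ be admissible subcategories of a triangulated category, and write $\cA_i=\langle\cA_{i-1},\cB_i\rangle$. Let $\Delta_0=\nabla_0$ be a silting object of $\cA_0$. For $i\geq1$, let $\Delta_i$ be a silting object of $\cB_i$, and define $\nabla_i$ by the triangle
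$$P_i\rightarrow\Delta_i\rightarrow\nabla_i\rightarrow P_i[1],\qquad P_i\in\cA_{i-1},\quad\Hom(\cA_{i-1},\nabla_i)=0.$$
Then $\cA_r$ has a silting object $T$ with
\begin{equation}\label{two}
T\in\ex(\Delta_i[a]\mid 0\le i\le r,\ a\le0)\ \cap\ \ex(\nabla_i[a]\mid 0\le i\le r,\ a\ge0).
\end{equation}
If $\Hom^a(\nabla_i,\Delta_j)=0$ for all $i,j$ and all $a<0$, then $T$ is tilting.
\end{prop}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. Let $T'$ be the object constructed for $\cA_{r-1}$. Apply \eqref{trunc} to $T'$ and $P_r$, and let $U$ be the cone of the composition $Q\rightarrow P_r\rightarrow\Delta_r$. By the octahedral axiom there are triangles
$$\Delta_r\rightarrow U\rightarrow Q[1]\rightarrow\Delta_r[1]\qquad\text{and}\qquad N\rightarrow U\rightarrow\nabla_r\rightarrow N[1].$$
They show that $T:=T'\oplus U$ generates $\cA_r$ and satisfies \eqref{two}.

Let $a>0$. The second triangle gives $\Hom^a(T',U)=\Hom^a(T',N)=0$. The first gives $\Hom^a(U,T')=\Hom^a(Q[1],T')=0$. Since $Q[1]\in\ex(T'[i]\mid i\le0)$, we also get $\Hom^a(Q[1],U)=0$. Finally $\Hom^a(\Delta_r,U)=\Hom^a(\Delta_r,\Delta_r)=0$. Hence $\Hom^a(U,U)=0$, and $T$ is silting.

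For the last assertion, compute $\Hom^a(T,T)$ using the filtration by the $\nabla_i$ in the first variable and the filtration by the $\Delta_j$ in the second.
\end{proof}

\section{Toric stacks and wall crossings}

\subsection{Walls}
The facts in this subsection are standard toric geometric invariant theory; see \cite[Chapters 14 and 15]{cls} and \cite{bfk}.

Let a diagonalizable group $G$ act on $\mathbb{A}^N$, so that the coordinates $x_1,\dots,x_N$ have characters $\beta_1,\dots,\beta_N$ as degrees. We assume that the $\beta_i$ span the real character space and lie in an open half-space. For a character $\chi$, let $\cO(\chi)$ be the line bundle on $[\mathbb{A}^N/G]$ whose sections are the polynomials of degree $\chi$. A point is $\theta$-semistable if and only if $\theta$ lies in the cone spanned by those $\beta_i$ with $x_i\neq0$.

If $\theta$ is interior to a maximal cone of the secondary fan, the stack of semistable points is a toric stack. Every toric stack has such a presentation. We regard the complement of the support of the secondary fan as one more chamber, with empty quotient.

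Consider two chambers which share a facet, with quotients $X^+\neq\emptyset$ and $X^-$. Let $\theta$ be a character in the relative interior of the facet. Let $\lambda:\mathbb{G}_m\hookrightarrow G$ be the primitive cocharacter which vanishes on the facet and is positive on the chamber of $X^+$. Put $\wt(\chi)=\langle\lambda,\chi\rangle$, fix a character $\kappa$ with $\wt(\kappa)=1$, and set
$$I_\pm=\{i\mid\pm\wt(\beta_i)>0\},\qquad\eta_\pm=\sum_{i\in I_\pm}|\wt(\beta_i)|.$$

Let $M$ be the smooth Artin stack of $\theta$-semistable points, and let $q:M\rightarrow Y$ be the morphism to the projective GIT quotient. The functor $q_*$ is exact and preserves coherence. Each fibre of $q$ over a closed point contains a unique closed point of $M$. After replacing $\theta$ by a multiple, $\cO(\theta)$ is the pull-back of an ample line bundle on $Y$. Define closed substacks of $M$ by
$$S_\pm=\{x_i=0\text{ for all }i\in I_\pm\},\qquad Z=S_+\cap S_-.$$
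We will use the following properties.

\begin{itemize}
\item[(a)] We have $X^\pm=M\setminus S_\pm$. Write $q^\pm:X^\pm\rightarrow Y$ for the restrictions of $q$. They are proper, and they are surjective when the source is nonempty.
\item[(b)] Forgetting the coordinates in $I_+\cup I_-$ exhibits an open substack of $M$ containing $S_+\cup S_-$ as a vector bundle over $Z$. In particular $p:S_-\rightarrow Z$ is a vector bundle, with fibre coordinates $x_i$ for $i\in I_+$. Every closed point of $M$ in $S_-$ lies in $Z$.
\item[(c)] Replacing $G$ by $G/\lambda(\mathbb{G}_m)$ in the presentation of $Z$ gives a toric stack $C$, on whose coarse space $\theta$ is ample. We call $C$ the \textbf{centre}. The character $\kappa$ gives $Z\cong C\times B\mathbb{G}_m$, and
\begin{equation}\label{dim}
\dim X^+=\dim C+|I_+|+|I_-|-1.
\end{equation}
\item[(d)] Points of $M\setminus Z$ have finite stabilizers. The characters $\chi$ for which $\cO(\chi)$ descends to $Y$ contain a subgroup of finite index in $\ker(\wt)$.
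\item[(e)] If $I_-\neq\emptyset$, the fibres of $q^-$ have dimension $|I_-|-1$ over $q(Z)$ and dimension zero elsewhere.
\end{itemize}

\begin{dfn}
We call $(X^+,X^-)$ a \textbf{step} if $\eta_+\ge\eta_-$. It is \textbf{of fibre type} if $I_-=\emptyset$, that is, if $X^-=\emptyset$. It is \textbf{of divisorial type} if $|I_-|=1$.

An \textbf{MMP} for $X$ is a sequence $X=X_0,\dots,X_s,X_{s+1}=\emptyset$ in which each pair $(X_{i-1},X_i)$ is a step for some presentation.
\end{dfn}

The anticanonical class is $\sum_i\beta_i$, and it has weight $\eta_+-\eta_-$. So the inequality says that $K_{X^+}$ is non-positive on the curves contracted by $q^+$.

\begin{lem}\label{exist}
Every toric stack $X$ of positive dimension has an MMP in which $|I_+|\ge2$ at each step.
\end{lem}

\begin{proof}
If a coordinate $x_i$ vanishes nowhere on $X$, set it equal to $1$ and replace $G$ by $\ker\beta_i$. After all such coordinates are removed, the unstable locus has codimension at least two. The invariant polynomials are then functions on $X$, hence constant. So the half-space condition holds again. By (a), every wall of the chamber of $X$ now has $|I_+|\geq 2$.

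Start at a general point of this chamber and move in the direction $-\sum_i\beta_i$. Every wall which is crossed gives a step. As long as $|I_-|\ge2$, the new unstable locus again has codimension at least two. The ray eventually leaves the support of the secondary fan, so we reach a wall with $|I_-|\le1$. If $I_-=\emptyset$, we are done. If $|I_-|=1$, one coordinate can be removed from the presentation of $X^-$, and we conclude by induction on $N$.
\end{proof}

\subsection{Windows}
Fix a step $(X^+,X^-)$. For $F\in\Db(M)$ there is a decomposition by weights
$$F|_Z=\bigoplus_{\tau\in\mathbb{Z}}r_\tau(F)\otimes\cO(\tau\kappa),\qquad r_\tau(F)\in\Db(C).$$
For a set $J$ of consecutive integers, let $\cW_J\subset\Db(M)$ be the full subcategory of objects with $r_\tau(F)=0$ for all $\tau\notin J$. It contains $\cO(\chi)$ whenever $\wt(\chi)\in J$, and it is preserved by tensoring with $\cO(\pm\theta)$. We abbreviate $\cW_{\{0,\dots,\tau-1\}}$ to $\cW_\tau$.

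\begin{thm}[\cite{hl}, Theorem 2.10; see also \cite{bfk}]\label{window}
If $J$ consists of $\eta_\pm$ consecutive integers, then restriction $\cW_J\rightarrow\Db(X^\pm)$ is an equivalence.
\end{thm}

Let $j:S_-\hookrightarrow M$ be the inclusion, and put $\beta_-=\sum_{i\in I_-}\beta_i$. For $E\in\Db(C)$, regarded as an object of weight zero on $Z$, define
$$\Delta_\tau(E)=j_*\bigl(p^*E\otimes\cO(\tau\kappa+\beta_-)\bigr)[-|I_-|].$$
On the open substack in (b), this is the pull-back of $E(\tau\kappa)$ tensored with the Koszul complex $\bigotimes_{i\in I_-}\bigl(\cO\xrightarrow{x_i}\cO(\beta_i)\bigr)$, placed in degrees $0,\dots,|I_-|$. So if $E$ is a vector bundle, then $\Delta_\tau(E)$ and all its derived fibres lie in degrees $\ge0$.

The next decomposition is a form of results in \cite{kawamata}, \cite{hl}, \cite{bfk}. We include a proof because the adjunction is needed later.

\begin{lem}\label{sod}
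Let $\tau\ge\eta_-$. The functor $\Delta_\tau:\Db(C)\rightarrow\cW_{\tau+1}$ is fully faithful, with right adjoint $r_\tau$. Consequently
$$\cW_{\tau+1}=\langle\cW_\tau,\ \Delta_\tau(\Db(C))\rangle.$$
\end{lem}

\begin{proof}
The Koszul description shows that $\Delta_\tau(E)|_Z$ has weights in $[\tau-\eta_-,\tau]$. Only the Koszul term of degree zero has weight $\tau$. Thus $\Delta_\tau(E)\in\cW_{\tau+1}$ and $r_\tau\Delta_\tau(E)=E$.

Let $F\in\cW_{\tau+1}$. Since $j^!F=j^*F(\beta_-)[-|I_-|]$, we have
$$\RHom(\Delta_\tau(E),F)={\bf R}\Gamma(S_-,F'),\qquad F'=p^*E^\vee\otimes j^*F(-\tau\kappa).$$
The weights of $F'|_Z$ are $\le0$. Let $\mathcal{I}$ be the ideal of $Z$ in $S_-$. The bundle $\mathcal{I}/\mathcal{I}^2=\bigoplus_{i\in I_+}\cO(-\beta_i)$ has negative weights. So $\mathcal{I}^k/\mathcal{I}^{k+1}\otimes F'$ has negative weights for $k\ge1$. For $k\gg0$ the same holds for $p_*(\mathcal{I}^k\otimes F')$, because locally on $C$ the object $F'$ is a finite complex of finitely generated graded free modules. Hence ${\bf R}\Gamma(S_-,\mathcal{I}\otimes F')=0$, and
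$${\bf R}\Gamma(S_-,F')={\bf R}\Gamma(Z,F'|_Z)=\RHom(E,r_\tau F).$$

This is the adjunction. Its unit is the inclusion of the Koszul term of degree zero, so it is an isomorphism. The kernel of $r_\tau$ in $\cW_{\tau+1}$ is $\cW_\tau$, which gives the decomposition.
\end{proof}

Every toric stack has a full exceptional collection \cite{kawamata}. This also follows from Lemmas \ref{exist} and \ref{sod} by induction on the dimension. Hence the categories
\begin{equation}\label{flag}
\Db(X^-)\cong\cW_{\eta_-}\subset\cW_{\eta_-+1}\subset\cdots\subset\cW_{\eta_+}\cong\Db(X^+)
\end{equation}
are generated by exceptional collections, and so they are admissible in $\cW_{\eta_+}$. For $\eta_-\le\tau<\eta_+$ we can therefore define $\nabla_\tau(E)$ by the triangle
$$P\rightarrow\Delta_\tau(E)\rightarrow\nabla_\tau(E)\rightarrow P[1],\qquad P\in\cW_\tau,\quad\Hom(\cW_\tau,\nabla_\tau(E))=0.$$
We have $r_\tau\nabla_\tau(E)=E$ and $\nabla_\tau(E(m\theta))=\nabla_\tau(E)(m\theta)$.

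\section{Amplitudes of objects in windows}

We keep the notation of section 3.

\subsection{Detecting the top cohomology}
The first lemma says that the line bundles in a window detect the top cohomology of every object in that window.

\begin{lem}\label{detect}
Let $J$ consist of at least $\eta_-$ consecutive integers, let $F\in\cW_J$, and let $y\in Y$ be a closed point. Suppose that $q_*(F(-\chi))$ lies in degrees $\le t$ near $y$ for every character $\chi$ with $\wt(\chi)\in J$. Then $F$ lies in degrees $\le t$ near $q^{-1}(y)$.
\end{lem}

\begin{proof}
Let $z$ be the closed point of $q^{-1}(y)$, with stabilizer $H\subset G$. Every closed substack which meets $q^{-1}(y)$ contains $z$. We may assume that $F$ is nonzero at $z$. Let $u$ be the largest integer such that $z$ lies in the support of $\mathcal{H}^u(F)$. We must show that $u\le t$.

The ordinary fibre of $\mathcal{H}^u(F)$ at $z$ equals $H^u(F|_z)$. It is a nonzero representation of $H$, so it has a one-dimensional direct summand. Every character of $H$ extends to $G$, so this summand is $\cO(\chi)|_z$ for some $\chi$.

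We claim that $\chi$ can be chosen with $\wt(\chi)\in J$. If $z\in Z$, this is automatic because $F\in\cW_J$. If $z\notin Z$, then $z\notin S_-$ by (b). So $x_i(z)\neq0$ for some $i\in I_-$, and $\lambda^{-1}(H)=\mu_e$ with $e\le|\wt(\beta_i)|\le\eta_-$. The group $\mathbb{G}_m/\mu_e$ embeds in $G/H$, so the weights of the characters which are trivial on $H$ fill $e\mathbb{Z}$. As $J$ contains at least $e$ consecutive integers, adding such a character to $\chi$ proves the claim.

The sheaf $\mathcal{H}^u(F)(-\chi)$ now surjects onto the structure sheaf of the closed substack $BH\subset M$. Since $q_*$ is exact, $\mathcal{H}^u(q_*(F(-\chi)))$ is nonzero at $y$. Thus $u\le t$.
\end{proof}

\subsection{The mutated objects}

\begin{prop}\label{nabla}
Let $E$ be a vector bundle on $C$, and let $\eta_-\le\tau<\eta_+$. Then $\nabla_\tau(E)$ lies in degrees $\le0$ on $M$.
\end{prop}

\begin{proof}
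Put $\nabla=\nabla_\tau(E)$, and let $\chi$ be a character with $0\le\wt(\chi)\le\tau$. By Lemma \ref{detect} it suffices to show that $q_*(\nabla(-\chi))$ lies in degrees $\le0$. Since $\theta$ is ample on $Y$, this follows if $\RHom(\cO(\chi-m\theta),\nabla)$ lies in degrees $\le0$ for $m\gg0$.

Write $L=\cO(\chi-m\theta)$. If $\wt(\chi)<\tau$, then $L\in\cW_\tau$, and $\RHom(L,\nabla)=0$. If $\wt(\chi)=\tau$, the cone of the counit $\Delta_\tau r_\tau(L)\rightarrow L$ belongs to $\cW_\tau$. By Lemma \ref{sod} we get
$$\RHom(L,\nabla)=\RHom(\Delta_\tau r_\tau(L),\nabla)={\bf R}\Gamma\bigl(C,E(\tau\kappa-\chi+m\theta)\bigr).$$
This lies in degree zero for $m\gg0$, by Serre vanishing on the coarse space of $C$.
\end{proof}

\subsection{Objects carried across the wall}
Assume that $X^-\neq\emptyset$. Let $\delta^-$ be a bounded function from the closed points of $X^-$ to the non-negative integers. For a closed point $y\in Y$, put
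\begin{equation}\label{deltay}
\delta(y)=\dim(q^-)^{-1}(y)+\max_{x\in(q^-)^{-1}(y)}\delta^-(x).
\end{equation}
We say that $T\in\Db(X^-)$ is \textbf{$\delta^-$-bounded} if $T|_x$ lies in degrees $[-\delta^-(x),0]$ for every closed point $x$. We use the same term for any such function on a toric stack.

\begin{prop}\label{lift}
Let $T\in\Db(X^-)$ be $\delta^-$-bounded. After tensoring $T$ with a suitable line bundle, its lift $\widetilde{T}\in\cW_{\eta_-}$ has the following property: for every $\mathbb{C}$-point $x$ of $M$, the fibre $\widetilde{T}|_x$ lies in degrees $[-\delta(q(x)),0]$.
\end{prop}

\begin{proof}
Let $J$ consist of $\eta_-$ consecutive integers. For $F\in\cW_J$ and $\wt(\chi)\in J$, the natural morphism
\begin{equation}\label{push}
q_*(F(-\chi))\longrightarrow q^-_*\bigl(F|_{X^-}(-\chi)\bigr)
\end{equation}
is an isomorphism. Indeed, by Theorem \ref{window} it becomes one after twisting by any multiple of $\theta$ and taking ${\bf R}\Gamma$, and $\theta$ is ample.

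By (d), the characters $\chi$ with $0\le\wt(\chi)<\eta_-$ fall into finitely many classes modulo characters which descend to $Y$. Tensor $T$ with a high power of an ample line bundle on the coarse space of $X^-$. By relative Serre vanishing, applied to the cohomology sheaves of $T$, the complex $q^-_*(T(-\chi))$ then lies in degrees $\le0$ for all these $\chi$. By \eqref{push} and Lemma \ref{detect}, $\widetilde{T}$ lies in degrees $\le0$.

The dual $\widetilde{T}^\vee$ belongs to $\cW_J$ for $J=\{1-\eta_-,\dots,0\}$, and it restricts to $T^\vee$. Near the fibre $(q^-)^{-1}(y)$, the top degree of $T^\vee$ is at most the maximum of $\delta^-$ on that fibre. Higher direct images of sheaves under $q^-$ vanish at $y$ above the dimension of the fibre. So $q^-_*(T^\vee(-\chi))$ lies in degrees $\le\delta(y)$ near $y$ for every $\chi$. By \eqref{push} and Lemma \ref{detect}, $\widetilde{T}^\vee$ lies in degrees $\le\delta(y)$ near $q^{-1}(y)$. This is the required lower bound for the fibres of $\widetilde{T}$.
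\end{proof}

\section{Main results}

\subsection{Crossing one wall}

\begin{thm}\label{onestep}
Let $(X^+,X^-)$ be a step with $\dim X^+=n$, and assume that its centre $C$ has a tilting bundle.
\begin{itemize}
\item[$(1)$] If $X^-=\emptyset$, then $X^+$ has a tilting bundle.
\item[$(2)$] Suppose that $X^-\neq\emptyset$ has a $\delta^-$-bounded tilting object, and that the function $\delta$ of \eqref{deltay} satisfies $\delta\le n$. Then $X^+$ has a $(\delta\circ q^+)$-bounded tilting object.
\end{itemize}
\end{thm}

\begin{proof}
In case (2), let $T$ be the given tilting object, twisted as in Proposition \ref{lift}, and let $\widetilde{T}\in\cW_{\eta_-}$ be its lift. In case (1) we have $\cW_{\eta_-}=0$, and we put $\widetilde{T}=0$ and $\delta=0$. Let $E$ be a tilting bundle on $C$. For an integer $m$ to be chosen below, set
$$\Delta_\tau=\Delta_\tau(E(m\theta)),\qquad\nabla_\tau=\nabla_\tau(E(m\theta))\qquad(\eta_-\le\tau<\eta_+).$$

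Apply Proposition \ref{glue} to the chain \eqref{flag}, with the silting objects $\widetilde{T}$ and $\Delta_\tau$. We obtain a silting object $T^+$ of $\cW_{\eta_+}\cong\Db(X^+)$. The objects $\widetilde{T}$ and $\nabla_\tau$ lie in degrees $\le0$, by Propositions \ref{lift} and \ref{nabla}. The fibres of $\widetilde{T}$ and $\Delta_\tau$ at a point $x$ lie in degrees $\ge-\delta(q(x))$. By \eqref{two}, the restriction of $T^+$ to $X^+$ is therefore $(\delta\circ q^+)$-bounded. In case (1) it is a vector bundle.

To see that $T^+$ is tilting, we must check that the groups
$$\Hom^a(\widetilde{T},\widetilde{T}),\quad\Hom^a(\widetilde{T},\Delta_\sigma),\quad\Hom^a(\nabla_\tau,\Delta_\sigma),\quad\Hom^a(\nabla_\tau,\widetilde{T})$$
vanish for $a<0$ and all $\sigma,\tau$. The first vanishes because $T$ is tilting. The second and the third vanish because their sources lie in degrees $\le0$, while $\Delta_\sigma$ lies in degrees $\ge0$. This finishes case (1).

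It remains to treat the fourth group in case (2). For every $F\in\cW_{\eta_+}$, the restriction map
$$\RHom_M(F,\widetilde{T})\longrightarrow\RHom_{X^-}(F|_{X^-},T)$$
is an isomorphism. For $F\in\cW_{\eta_-}$ this is Theorem \ref{window}. For $F$ in the image of one of the functors $\Delta_\sigma$, the left side vanishes by Lemma \ref{sod}, and the right side vanishes because $F$ is supported on $S_-$. These objects generate $\cW_{\eta_+}$.

By Serre duality on $X^-$, which has dimension $n$, the group $\Hom^a(\nabla_\tau,\widetilde{T})$ is thus dual to
$$H^{n-a}\bigl(Y,K_\tau(m\theta)\bigr),\qquad K_\tau=q^-_*\bigl(T^\vee\otimes\nabla_\tau(E)|_{X^-}\otimes\omega_{X^-}\bigr).$$
The complex $K_\tau$ does not depend on $m$. Since $\nabla_\tau(E)$ lies in degrees $\le0$, the complex $K_\tau$ lies in degrees $\le\delta(y)\le n$ near each point $y$. Choose $m$ so large that the cohomology sheaves of all the $K_\tau(m\theta)$ have no higher cohomology. Then the displayed group vanishes for $a<0$.
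\end{proof}

\subsection{Main theorem}

\begin{thm}\label{main}
Let $X$ be a toric stack of dimension $n$ with an MMP of depth at most $n$ whose centres have tilting bundles. Then $X$ has a tilting object $T$ such that $T|_x$ lies in degrees $[-\delta_0(x),0]$ for every closed point $x$.
\end{thm}

\begin{proof}
By Theorem \ref{onestep} (1), the stack $X_s$ has a tilting bundle, which is $\delta_s$-bounded. For $i\le s$ the morphisms $X_{i-1}\rightarrow Y_i\leftarrow X_i$ are surjective. So \eqref{depth} gives $\max\delta_i\le\max\delta_{i-1}$, and hence $\delta_i\le n$ for all $i$.

For the step $(X_{i-1},X_i)$ with $\delta^-=\delta_i$, we have $\delta\circ q^+=\delta_{i-1}$, and so $\delta\le n$. By Theorem \ref{onestep} (2) and descending induction, each $X_i$ has a $\delta_i$-bounded tilting object.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary \ref{cor1.3}]
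The case of fibre type is Theorem \ref{onestep} (1). For a step of divisorial type, the fibres of $q^-$ have dimension zero by (e). So $\delta^-=0$ gives $\delta=0$, and Theorem \ref{onestep} (2) produces a tilting bundle.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.4}]
(1) A toric stack of dimension zero is the classifying stack of a finite abelian group, and the regular representation is a tilting bundle. Let $1\le\dim X\le2$, and take an MMP as in Lemma \ref{exist}. By \eqref{dim}, every step has $|I_-|\le1$ and a centre of dimension less than $\dim X$. The assertion follows from Corollary \ref{cor1.3} by induction on the dimension.

(2) By \eqref{dim}, the centre of a step in dimension three has dimension at most two, unless $|I_+|=1$ and $I_-=\emptyset$. In that exceptional case $X^+$ is merely a gerbe over a centre of the same dimension. As usual, such a step is not counted as a Mori fibration, so it is excluded as the last step of the programs in Corollary \ref{cor1.4}. All centres therefore have tilting bundles by (1), and Theorem \ref{main} applies. If all steps are of divisorial or fibre type, the depth is zero.
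\end{proof}

\begin{rem}
The bound on the depth is used only in the last paragraph of the proof of Theorem \ref{onestep}. Without it, the same construction gives a $\delta_0$-bounded silting object, but our argument does not exclude negative self-extensions. This, together with the hypothesis on centres of dimension at least three, is what separates Theorem \ref{main} from a full answer to the first part of Question \ref{question}.
\end{rem}

\end{document}
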